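\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Trop}{\operatorname{Trop}}

\begin{document}

\begin{frontmatter}
\title{The Reducibility of Fewnomials, and\\ Curves of Low Genus on Schwarz Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The roots of a polynomial with $t+1$ terms are algebraic hypergeometric functions of $t-1$ variables. For trinomials, the genera of the Schwarz curves decide which roots and factors can be uniformized. For larger $t$ one must instead control the curves of low genus on varieties of dimension $t-1$. It is shown that a non-isotrivial $(t+1)$-nomial of degree $n$, over a function field of characteristic zero and genus $\gamma$, is irreducible apart from a cofactor whose roots are constant multiples of boundedly many functions. The only hypothesis is that the size $\lambda$ of the shortest linear relation among the exponents exceeds a power of $(\gamma+1)\log n$. The cofactor has degree $O(n/\lambda)$, which is optimal, and no bound depends on the heights of the coefficients. This extends Schinzel's theorem on reducible trinomials to any number of terms, for almost all exponents. It follows that rational and elliptic curves are not dense on the variety of degree-$k$ factors, unless $k$ or $n-k$ is bounded. It also follows that in any absolutely irreducible one-parameter family of such polynomials over a number field, all but finitely many members have an irreducible factor of degree $n-O(1)$.
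\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A \emph{fewnomial} is a polynomial
\begin{equation}
\label{eq:f}
f(X)=a_0+a_1X^{n_1}+\dots+a_tX^{n_t},\qquad 0=n_0<n_1<\dots<n_t=n,
\end{equation}
in which $t$ is thought of as fixed and $n$ as large. It will always be assumed that $t\ge2$, that every $a_i$ is nonzero, and that $\gcd(n_1,\dots,n_t)=1$. After $f$ and $X$ are rescaled, $t-1$ coefficients remain, and the roots are sums of hypergeometric series in these variables \cite{Birkeland,PassareTsikh}. To uniformize the symmetric functions of $k$ of the roots is to make the $a_i$ rational functions of a parameter, in such a way that $f$ acquires a factor of degree $k$. More generally, the $a_i$ may be functions on a curve of genus $\gamma$. The \emph{isotrivial} case, in which all ratios of roots are constant, is excluded.

For trinomials the problem is understood. The ordered $k$-tuples of roots trace out a \emph{Schwarz curve}, and the factors of degree $k$ trace out its quotient by the symmetric group. Following Kato and Noumi \cite{KatoNoumi}, Maier \cite{Maier} computed the genera of the Schwarz curves, and used those of genus zero, and some of their quotients, to uniformize algebraic ${}_nF_{n-1}$'s. Schinzel \cite{Schinzel93} had classified the reducible trinomials over function fields. His results imply that over a field of given genus, apart from finitely many pairs of coprime exponents, a reducible non-isotrivial trinomial has a factor of degree $1$ or $2$. These results rest on the Hurwitz formula. When $t\ge3$ the factors are parametrized by a \emph{Schwarz variety} of dimension $t-1$, and the curves of low genus on it cannot be found by computing a genus. (For quadrinomials of small degree, see \cite{BremnerUlas}.)

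The strongest results for general $t$ come from the toric Bertini theorem of Zannier \cite{Zannier} and Fuchs, Mantova and Zannier \cite{FMZ}. From it, Amoroso and Sombra \cite[Thm.~2.4]{AmorosoSombra} determined how \eqref{eq:f} factors over $\mathbb{C}(y)$ when the coefficients are \emph{fixed} and the exponents avoid finitely many hyperplanes. The hyperplanes depend on the coefficients, and even in the uniform version of the Bertini theorem they depend on the degree in $y$. For given exponents, these theorems therefore say nothing about parametrizations of high degree.

The present paper removes all dependence on the coefficients. Let
\begin{equation}
\label{eq:lambda}
\lambda:=\min\Bigl\{\max_i|m_i| \;:\; m\in\mathbb{Z}^t\setminus\{0\},\ \ m_1n_1+\dots+m_tn_t=0\Bigr\}.
\end{equation}
The main result, Thm.~\ref{thm:main}, supplies a constant $c=c(t)$ with the following property. Suppose that
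\begin{equation}
\label{eq:hyp}
\lambda\ge\bigl(c\,(\gamma+1)\log n\bigr)^{c},\qquad\text{and put}\qquad \kappa:=c\,(\gamma+1)^c .
\end{equation}
\emph{Then every non-isotrivial fewnomial \eqref{eq:f} over a function field of genus at most $\gamma$ has an irreducible factor of degree at least $n-\kappa n/\lambda$, and its remaining roots are constant multiples of at most $\kappa$ algebraic functions.} As a sample, take the exponents $1,N,N^2$, for which $\lambda=N$. If $N$ exceeds an absolute constant, then every non-isotrivial quadrinomial
\begin{equation*}
X^{N^2}+a_2(y)X^N+a_1(y)X+a_0(y),\qquad a_i\in\mathbb{C}(y)^*,
\end{equation*}
has an irreducible factor of degree $N^2-O(N)$, however large the degrees of the $a_i$ may be.

For trinomials $\lambda=n$, so that \eqref{eq:hyp} excludes finitely many pairs of exponents, as in Schinzel's theorem. For general $t$ it excludes a proportion $O((\log B)^{O(1)}/B)$ of the exponent vectors with $n\le B$. Some condition on $\lambda$ is necessary: a general product of two trinomials has nine terms, two large factors, and $\lambda=1$. The factorizations that occur for the excluded exponents are not classified here, and it is left open whether the logarithm in \eqref{eq:hyp} can be removed.

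The proof counts \emph{collisions}, i.e., places at which a root of one factor meets a root of another. The product formula forces there to be many. But at a collision, $f$ vanishes together with its derivatives in $X$ and in the parameter. These are three linear conditions on the monomials $X^{n_i}$, and an interpolation determinant shows that they are seldom met. The idea of differentiating an equation over a function field and bounding the common zeros is due to Corvaja and Zannier \cite{CZ08}. Their setting is that of $S$-unit points whose height dominates $|S|$ and the heights of the coefficients, which is not the case here. Interpolation determinants were introduced by Laurent (see \cite{Laurent}).

The plan is as follows. Heights are set up in \S\,\ref{sec:heights}, and a zero estimate is proved in \S\,\ref{sec:zero}. Collisions are counted in \S\,\ref{sec:collisions}. The count involves the number of cusps of the parameter curve, which is bounded in \S\,\ref{sec:cusps}, where the main theorem is proved. The consequences for Schwarz varieties and for number fields are drawn in \S\,\ref{sec:applications}.

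\section{Heights and degeneracy}
\label{sec:heights}

Let $\Bbbk$ be an algebraically closed field of characteristic zero, let $K$ be the function field of a curve of genus $\gamma_K$ over $\Bbbk$, and let $f\in K[X]$ be as in \eqref{eq:f}. The letter $C$ denotes a positive constant, effectively computable from $t$, which may change from one occurrence to the next. Write $\bn=(n_1,\dots,n_t)$, and note that $\lambda\le n$. For $x\in\bar K^*$, put
\begin{equation*}
x^{\bn}:=(x^{n_1},\dots,x^{n_t})\in\Gm^t,\qquad u(x):=(u_i(x))_{i=0}^t,\qquad u_i(x):=a_ix^{n_i}.
\end{equation*}
The coordinates on $\Gm^t$ are $Y_1,\dots,Y_t$, and $Y_0:=1$.

\begin{definition}
A \emph{class} is a coset of $\Bbbk^*$ in $\bar K^*$. The fewnomial $f$ is \emph{isotrivial} if its roots lie in a single class. A root is \emph{small} if its degree over $K$ is at most $n/2$. The \emph{rank} of a set of roots is the dimension of the $\bar K$-span of the vectors $(1,x^{\bn})$, with $x$ in the set. It is at most $t$, and the set is \emph{degenerate} if its rank is less than $t$.
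\end{definition}

Thus the points $x^{\bn}$ of a degenerate set lie in an affine subspace of dimension $t-2$.

\begin{lemma}
\label{lem:degenerate}
{\rm(i)} A degenerate set has at most $Cn/\lambda$ elements. {\rm(ii)} If $f$ is not isotrivial, the roots in any one class form a degenerate set. {\rm(iii)} The multiple roots form a degenerate set, and each has multiplicity at most $t$.
\end{lemma}

\begin{proof}
(i) The $\lambda^t$ monomials $Y^\alpha$ with $0\le\alpha_i<\lambda$ have distinct weights $\alpha\cdot\bn\in[0,t\lambda n]$. On an affine space of dimension $t-2$ they span a space of dimension at most $R=(t\lambda)^{t-2}$. One may assume that $\lambda^t\ge2R$, since otherwise $\lambda\le C$. Order the monomials by weight, and form at least $\lambda^t/(4R)$ disjoint runs of $R+1$ consecutive ones. In some run the weights differ by at most $Cn/\lambda$. A linear relation within this run gives a nonzero polynomial of degree at most $Cn/\lambda$ that vanishes on the set.

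(ii) If roots $\zeta_jx$, with $\zeta_j\in\Bbbk^*$, had rank $t$, then $u(x)$ would span the kernel of the constant matrix $(\zeta_j^{n_i})$. So $f(xX)$ would be proportional to a polynomial over $\Bbbk$.

(iii) A root of multiplicity $e$ satisfies $\sum_in_i^ju_i=0$ for $0\le j<e$. The matrix $(n_i^j)_{0\le i,j\le t}$ is invertible.
\end{proof}

Places $v$ of $K$ are normalized by $v(K^*)=\mathbb{Z}$. A place $w$ of a finite extension $K'$ is normalized to extend the place $v$ below it, and is given the mass $e(w/v)/[K':K]$. The places above each $v$ then have total mass $1$. The weighted sum over all $w$ will be written $\int$. It is unaffected by enlarging $K'$, and $\int w(z)=0$ for $z\ne0$. For a nonzero vector $z=(z_i)$, let
\begin{equation*}
w(z):=\min_iw(z_i),\qquad h(z):=-\int w(z)\ge0 .
\end{equation*}
The height $h(\rho)$ of a nonzero scalar is that of $(1,\rho)$, so that $h(\rho)=\int\max(0,w(\rho))=\frac12\int|w(\rho)|$. It is Galois invariant, vanishes only on $\Bbbk^*$, and satisfies $h(1-\rho)=h(\rho)$ if $\rho\neq1$. The height of a subspace is that of its Pl\"ucker vector. It is at most the sum of the heights of the vectors in any basis.

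For a nonzero polynomial $g=\sum g_mX^m$, let $w_x(g):=\min_mw(g_mx^m)$. By Gauss's lemma $w_x$ is additive on products. Hence $-\int w_x(g)=\sum h(x'/x)$, summed over the roots $x'$ of $g$ with multiplicity. In particular,
\begin{equation}
\label{eq:Phi}
\Phi(x):=h(u(x))=\sum_{f(x')=0}h(x'/x),
\end{equation}
which is positive if $f$ is not isotrivial. Two consequences are
\begin{gather}
n\,h(x_1/x_2)\le\Phi(x_1)+\Phi(x_2), \label{eq:triangle}\\
\int\bigl|w(g_mx^m/g_0)\bigr|\le2\,\Phi(x)\qquad\text{if $g\mid f$ and $g_m\neq0$.} \label{eq:coeff}
\end{gather}

\begin{definition}
A place $v$ of $K$ is a \emph{cusp} if the points $(n_i,v(a_i))$, $0\le i\le t$, are not collinear. The set of cusps is $S$, and $\chi:=\max(0,\,2\gamma_K-2+|S|)$.
\end{definition}

If $v\notin S$, then $v(a_i)=b-sn_i$ with $b,s\in\mathbb{Z}$, because the $n_i$ are coprime. All roots then have valuation $s$ above $v$. So $f$ is isotrivial if $S$ is empty, and the converse is clear. For non-isotrivial $f$ it follows that
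\begin{equation}
\label{eq:chi}
\chi\le(2\gamma_K+1)\,|S|.
\end{equation}
Above a cusp, the numbers $w(u_i(x)/u_0(x))$ are not all zero. Applying \eqref{eq:coeff} to $g=f$ therefore yields the following.

\begin{lemma}
\label{lem:integral}
For any $x\in\bar K^*$, the places above $S$ at which all $w(u_i(x)/u_0(x))$ are integers have total mass at most $2t\,\Phi(x)$.
\end{lemma}

\section{Subvarieties of codimension two}
\label{sec:zero}

This section shows that a subvariety of codimension two contains the points $x^{\bn}$ of only a few classes. Qualitative statements of this kind follow from Ax's theorem \cite{Ax}; cf.\ \cite{BMZ,CZ11}. Since polynomial dependence on the degree will be needed, a proof is given. Degrees are those of closures in $\mathbb{P}^t$.

The following standard facts will be used. Let $w$ be an extension to $\bar K$ of a place of $K$, let $V\subset\Gm^t$ be irreducible of dimension $d$ over $\bar K$, and let $\Trop V\subset\mathbb{R}^t$ be the closure of the set of coordinatewise valuations of its points. Then $\Trop V$ is the support of a polyhedral complex of pure dimension $d$, and is a fan if $V$ is defined over $\Bbbk$ \cite[Ch.~3]{MS}. Any two facets are joined by a chain of facets in which neighbors share a face of dimension $d-1$ \cite{CartwrightPayne}.

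\begin{lemma}
\label{lem:step}
Let $V\subset\Gm^t$ be irreducible over $\bar K$, of dimension $d\le t-2$ and degree at most $\Delta$. Suppose that $\lambda>t\cdot t!\,\Delta^{t+1}$. Then either all $x$ with $x^{\bn}\in V$ lie in one class, or some polynomial of degree at most $2\Delta$ vanishes at all these points $x^{\bn}$, but not on $V$.
\end{lemma}

\begin{proof}
As $x^{\bn}$ determines $x$, one may assume that $d\ge1$. Generic linear projections give polynomials $P_1,\dots,P_{t-d}$ of degree at most $\Delta$ that vanish on $V$ and generate its ideal at its generic point. Let $\partial$ be a nonzero $\Bbbk$-derivation of $\bar K$, acting on coefficients, and let $\Theta=\sum n_iY_i\,\partial/\partial Y_i$. If $x^{\bn}\in V$, then differentiating $P_j(x^{\bn})=0$ gives
\begin{equation*}
(\partial P_j)(x^{\bn})+\frac{\partial x}{x}\,(\Theta P_j)(x^{\bn})=0 .
\end{equation*}
So each polynomial $\partial P_j\,\Theta P_l-\partial P_l\,\Theta P_j$ vanishes at $x^{\bn}$. Assume that all of them vanish on $V$. It must be shown that there is only one class.

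Some nontrivial combination of $\partial$ and $\Theta$, with coefficients in $\bar K(V)$, now kills every $P_j$ on $V$. It induces a nonzero $\Bbbk$-derivation of $\bar K(V)$, which kills each monomial $Y^m$ with $m\cdot\bn=0$. The field $\bar K(V)$ has transcendence degree $d+1$ over $\Bbbk$, so these monomials generate a subfield of transcendence degree at most $d$. Let $\varpi\colon\Gm^t\to\Gm^{t-1}$ be given by a basis of the lattice of such $m$. Then $\varpi(V)$ lies in a variety of dimension at most $d$ that is defined over $\Bbbk$.

Fix $w$, and let $\sigma$ be a facet of $\Trop V$, parallel to the linear space $E$. Choose $d$ coordinates onto which $E$ projects isomorphically. The projection of $V$ onto these and any one further coordinate lies in a hypersurface of degree at most $\Delta$. Hence $E$ is orthogonal to the difference of two exponent vectors of its equation, and this difference must involve the further coordinate. So $E^\perp$ has a basis of integer vectors with entries at most $\Delta$ in absolute value.

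Let $\sigma'$ be equal to or a neighbor of $\sigma$, and parallel to $E'$. Then $\dim(E+E')\le d+1<t$. By Cramer's rule, $E^\perp\cap E'^\perp$ contains a nonzero integer vector with entries at most $t\cdot t!\,\Delta^{t+1}$ in absolute value. The hypothesis on $\lambda$ gives
\begin{equation}
\label{eq:notin}
\bn\notin E+E'.
\end{equation}

The linear map induced by $\varpi$ has kernel $\mathbb{R}\bn$. By \eqref{eq:notin} it takes $\sigma$ to a $d$-dimensional polyhedron, which lies in a fan of dimension at most $d$. The affine span of this polyhedron therefore contains the origin. That is, $\sigma\subset s_\sigma\bn+E$ for some real $s_\sigma$. By \eqref{eq:notin}, $s_\sigma=s_{\sigma'}$ for neighbors, so $s_\sigma$ is a number $s$ independent of $\sigma$. If $x^{\bn}\in V$, then $w(x)\bn$ lies in some facet, and \eqref{eq:notin} gives $w(x)=s$. Thus the ratio of any two such $x$ has no zeros or poles.
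\end{proof}

\begin{theorem}
\label{thm:zero}
There is a constant $c_1=c_1(t)$ with the following property. Let $V\subset\Gm^t$ be closed over $\bar K$, with components of dimension at most $t-2$ whose degrees sum to at most $\Delta$. If $\lambda\ge(2\Delta)^{c_1}$, then the $x$ with $x^{\bn}\in V$ lie in at most $(2\Delta)^{c_1}$ classes. In particular, if $\lambda\ge C$ then any degenerate set lies in at most $C$ classes.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:step} to each component. Set aside those that give at most one class, and intersect each of the others with the hypersurface provided. The dimension drops, and by B\'ezout's theorem the sum of the degrees is now at most $2\Delta^2$. The process ends after at most $t-1$ rounds, and in each round the sum of the degrees is at most $(2\Delta)^{2^t}$.
\end{proof}

\section{Small roots: Collisions}
\label{sec:collisions}

In this section $f$ is not isotrivial. The aim is the following bound.

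\begin{theorem}
\label{thm:key}
There is a constant $c_2=c_2(t)$ with the following property. If $Q\ge1$ and $\lambda\ge(2Q)^{c_2}$, then the small roots $x$ with $\chi\le Q\,\Phi(x)$ lie in at most $(2Q)^{c_2}$ classes.
\end{theorem}

By Lemma~\ref{lem:degenerate}(iii) and Thm.~\ref{thm:zero}, only simple roots need be considered.

\subsection{Local analysis}

Let $x$ be a simple small root, with minimal polynomial $g$, and write $f=gg^*$. Its \emph{collision depth} at $w$ is
\begin{equation*}
M_w(x):=\sum_{g^*(x')=0}\max\bigl(0,\,w(1-x'/x)\bigr)=w(g^*(x))-w_x(g^*).
\end{equation*}

\begin{lemma}
\label{lem:many}
$\int M_w(x)\ge\frac13\Phi(x)$.
\end{lemma}

\begin{proof}
The integral equals $M:=\sum_{g^*(x')=0}h(x'/x)$, which is unchanged when $x$ is replaced by a conjugate $x''$. Let $k=\deg g$. The triangle inequality gives $(n-k)\,h(x''/x)\le2M$. Since $k\le n-k$, the roots of $g$ contribute at most $2M$ to \eqref{eq:Phi}.
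\end{proof}

Let $\pi$ be a uniformizer at $v$. If $v\in S$, put $\omega_v:=d\pi/\pi$ and $\beta_i:=(\dlog a_i)/\omega_v$. If $v\notin S$, with $v(a_i)=b-sn_i$, put $\omega_v:=d\pi$ and $\beta_i:=\dlog(a_i\pi^{sn_i-b})/\omega_v$. In both cases $v(\beta_i)\ge0$, and $\omega_v$ generates at $v$ the sheaf $\Omega^1(S)$ of differentials with at most simple poles on $S$.

\begin{lemma}
\label{lem:three}
Let $u=u(x)$, and let $w$ lie above $v$. Each of the sums $\sum u_i$, $\sum n_iu_i$, $\sum\beta_iu_i$ has valuation at least $w(u)+M_w(x)$.
\end{lemma}

\begin{proof}
The first sum is zero. If $\mathcal D$ is a derivation of $K[X]$ with $w_x(\mathcal Dg)\ge w_x(g)$, then $(\mathcal Df)(x)=(\mathcal Dg)(x)\,g^*(x)$ has valuation at least
\begin{equation*}
w_x(g)+w_x(g^*)+M_w(x)=w(u)+M_w(x).
\end{equation*}
For the second sum take $\mathcal D=X\,d/dX$. For the third, if $v\in S$, take $\mathcal D=\pi\,d/d\pi$, acting on coefficients. If $v\notin S$, first replace $f$ by $\pi^{-b}f(\pi^sX)$ and $x$ by $\pi^{-s}x$. This multiplies $u$ by a scalar and does not change $M_w$. All roots are now units, so the monic polynomial $g$ has integral coefficients and $w_x(g)=0$. One may then take $\mathcal D=d/d\pi$.
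\end{proof}

Near a cusp some of the $u_i$ may be negligible, so the collision depth will be divided among the subsets $I\subset\{0,\dots,t\}$. Let $\mu_{I,w}(x)$ be the length of the set of $\tau\in[0,M_w(x))$ for which
\begin{equation*}
\{\,i: w(u_i)\le w(u)+\tau\,\}=I .
\end{equation*}
Then $\sum_I\mu_{I,w}(x)=M_w(x)$. Put $\varepsilon:=1/(9\cdot2^{t+1})$. By Lemma~\ref{lem:many}, there is a nonempty $I$ with
\begin{equation}
\label{eq:type}
\int\mu_{I,w}(x)\ge3\varepsilon\,\Phi(x).
\end{equation}
The root $x$ will then be said to have \emph{type} $I$.

For $I=\{i_0<\dots<i_r\}$ with $r\ge2$, put $\ell:=n_{i_r}-n_{i_0}$ and
\begin{equation*}
L:=\Bigl\{z\in\bar K^I:\ \sum z_i=\sum n_iz_i=0\Bigr\}.
\end{equation*}
The inner coordinates $z_{i_1},\dots,z_{i_{r-1}}$ are free on $L$, and the two outer ones are rational linear combinations of them. On $L$ one has
\begin{equation}
\label{eq:eta}
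\omega_v\sum_{i\in I}\beta_iz_i=\sum_{i\in I}z_i\dlog a_i=\sum_{j=1}^{r-1}z_{i_j}\eta_j,
\end{equation}
where
\begin{equation*}
\eta_j:=\dlog\frac{a_{i_j}}{a_{i_0}}-\frac{n_{i_j}-n_{i_0}}{\ell}\,\dlog\frac{a_{i_r}}{a_{i_0}} .
\end{equation*}
By \eqref{eq:eta} the $\eta_j$ are global sections of $\Omega^1(S)$. Let $L^\flat\subset L$ be the kernel of the form \eqref{eq:eta}. If $\eta=(\eta_j)\ne0$, let $o_v:=\min_jv(\eta_j/\omega_v)\ge0$. Regarding $\eta$ as a projective point over $K$, one has
\begin{equation}
\label{eq:ov}
h(\eta)+\sum_vo_v=\deg\Omega^1(S)\le\chi .
\end{equation}
If $\eta=0$, then $L^\flat=L$, and one sets $o_v:=0$.

\begin{lemma}
\label{lem:approx}
Suppose that $\mu:=\mu_{I,w}(x)>0$. Then $|I|\ge3$, and there is a point $z'\in L$ with $w(z_i'/u_i-1)\ge\mu$ for all $i\in I$. If $\mu>o_v$, there is also a point $z''\in L^\flat$ with $w(z_i''/u_i-1)\ge\mu-o_v$ for all $i\in I$.
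\end{lemma}

\begin{proof}
Let $W=\max_{i\in I}w(u_i)$. By the definition of $\mu$, the numbers $w(u)+M_w(x)$ and $w(u_i)$, $i\notin I$, are at least $W+\mu$. So the three sums of Lemma~\ref{lem:three}, restricted to $i\in I$, have valuation at least $W+\mu$. If $|I|\le2$, each $u_i$ with $i\in I$ is a constant combination of the first two, which is impossible.

Correct the two outer coordinates of $(u_i)_{i\in I}$ by constant combinations of the first two sums, to obtain $z'\in L$. The corrections have valuation at least $W+\mu$, and hence so does $\sum\beta_iz'_i$. If $\eta=0$, take $z''=z'$. Otherwise, choose $j$ with $v(\eta_j/\omega_v)=o_v$. By \eqref{eq:eta}, changing the free coordinate $z'_{i_j}$ by an element of valuation at least $W+\mu-o_v$ gives a point $z''$ of $L^\flat$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Fix $I$. Let $\mathcal R$ be the set of simple small roots of type $I$ with $\chi\le Q\Phi(x)$, and assume that it is nonempty, so that $r\ge2$. Choose $x_0\in\mathcal R$ for which $\Phi_0:=\Phi(x_0)$ is least.

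\emph{Choice of monomials.} Let $N\ge1$ be an integer. For $\alpha\in\{0,\dots,N\}^r$, let $\langle\alpha\rangle:=\sum_j\alpha_j(n_{i_j}-n_{i_0})\in[0,rN\ell]$. By the pigeonhole principle, there is a set $\mathcal A$ of such $\alpha$ with
\begin{equation}
\label{eq:A}
|\mathcal A|\ge\varepsilon N^{r-1}/r,
\end{equation}
on which $\langle\alpha\rangle$ stays in an interval of length $\varepsilon\ell$. For $z\in(\bar K^*)^I$, define $\nu(z)\in\bar K^{\mathcal A}$ by
\begin{equation*}
\nu(z)_\alpha:=\prod_{j=1}^r\left(\frac{z_{i_j}/u_{i_j}(x_0)}{z_{i_0}/u_{i_0}(x_0)}\right)^{\alpha_j}.
\end{equation*}
For $x\in\mathcal R$, the vector $\nu_x:=\nu\bigl((u_i(x))_{i\in I}\bigr)$ has coordinates $(x/x_0)^{\langle\alpha\rangle}$. By \eqref{eq:triangle},
\begin{equation}
\label{eq:thin}
h(\nu_x)\le\varepsilon\ell\,h(x/x_0)\le2\varepsilon\,\Phi(x).
\end{equation}

\emph{Two subspaces.} Let $U\supset U^\flat$ be the spans of the $\nu(z)$, where $z$ runs over the points of $L$, resp.\ $L^\flat$, with no zero coordinate. On the affine space $L\cap\{z_{i_0}=1\}$, of dimension $r-2$, the coordinates of $\nu$ are polynomials of degree at most $rN$. So $\dim U\le R:=(rN+1)^{r-2}$. It is claimed that
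\begin{equation}
\label{eq:hU}
h(U^\flat)\le CQN^{r-2}\,\Phi_0 .
\end{equation}

Suppose first that $\eta\ne0$. If $U^\flat=0$, as happens when $r=2$, its height is zero. Otherwise $\dim U^\flat\le(rN+1)^{r-3}$. Choose $j$ with $\eta_j\ne0$. The points of $L^\flat$ whose inner coordinates other than $z_{i_j}$ lie in $\Bbbk$ are Zariski dense in $L^\flat$, and have $h(z)\le h(\eta)\le\chi$. Their vectors $\nu(z)$ therefore span $U^\flat$, and have height at most $rN(\chi+r\Phi_0)$. This gives \eqref{eq:hU}.

Suppose next that $\eta=0$. Then each quotient $(u_{i_j}/u_{i_0})^\ell/(u_{i_r}/u_{i_0})^{n_{i_j}-n_{i_0}}$, which does not depend on $x$, lies in $\Bbbk$. Put $\rho=u_{i_r}(x_0)/u_{i_0}(x_0)$. For a point $z\in L$ with coordinates in $\Bbbk^*$, it follows that $w(\nu(z)_\alpha)=-\langle\alpha\rangle\,w(\rho)/\ell$. Hence $h(\nu(z))\le\varepsilon h(\rho)\le\Phi_0$. These vectors span $U^\flat=U$, and \eqref{eq:hU} holds again.

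\emph{The determinant.} Let $x_1,\dots,x_J\in\mathcal R$ be such that the vectors $\nu_j:=\nu_{x_j}$ are independent modulo $U^\flat$. Let $\xi$ be a Pl\"ucker vector of $U^\flat$, with $\xi=1$ if $U^\flat=0$. Then $\Xi:=\xi\wedge\nu_1\wedge\dots\wedge\nu_J$ is nonzero. Fix $w$, and put $\mu_j=\mu_{I,w}(x_j)$. There are decompositions $\nu_j=p_j+q_j+e_j$ with
\begin{equation*}
p_j\in U^\flat,\qquad q_j\in U,\qquad w(q_j)\ge w(\nu_j)+\mu_j-o_v,\qquad w(e_j)\ge w(\nu_j)+\mu_j .
\end{equation*}
Indeed, if $\mu_j=0$, take $p_j=q_j=0$. If $\mu_j>0$, use Lemma~\ref{lem:approx} and take $e_j=\nu_j-\nu(z')$, with $p_j=\nu(z'')$ if $\mu_j>o_v$ and $p_j=0$ otherwise.

Expand $\Xi$ accordingly. A term vanishes if it contains some $p_j$, or more than $R$ of the $q_j$. Hence
\begin{equation*}
w(\Xi)\ge w(\xi)+\sum_j\bigl(w(\nu_j)+\mu_j\bigr)-R\,o_v .
\end{equation*}
Summing over $w$, and using \eqref{eq:type}, \eqref{eq:ov} and \eqref{eq:thin}, one obtains
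\begin{equation*}
0\le h(\Xi)\le h(U^\flat)+R\chi-\varepsilon\sum_j\Phi(x_j).
\end{equation*}
Since $\Phi(x_j)\ge\Phi_0>0$, it follows from \eqref{eq:hU} that $J\le CQN^{r-2}$. So the vectors $\nu_x$, $x\in\mathcal R$, span a space of dimension at most $CQN^{r-2}$.

\emph{Conclusion.} By \eqref{eq:A}, this dimension is less than $|\mathcal A|$ for some $N\le CQ$. There is then a nonzero Laurent polynomial
\begin{equation*}
P=\sum_{\alpha\in\mathcal A}P_\alpha\prod_j(Y_{i_j}/Y_{i_0})^{\alpha_j},\qquad P_\alpha\in\bar K,
\end{equation*}
that vanishes at $x^{\bn}$ for every $x\in\mathcal R$. So does the irreducible polynomial $F=\sum_{i=0}^ta_iY_i$. Give $Y_i$ the weight $n_i$, and define the width of a Laurent polynomial to be the difference between the largest and smallest weights of its monomials. Widths add under multiplication. As $F$ has width $n$ and $P$ has width at most $\varepsilon\ell<n$, $F$ does not divide $P$.

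The components of $\{F=P=0\}\subset\Gm^t$ therefore have dimension $t-2$, and their degrees sum to at most $rN\le CQ$. Theorem~\ref{thm:zero} now bounds the number of classes that meet $\mathcal R$. There are fewer than $2^{t+1}$ types $I$.
\end{proof}

\section{Small roots: Cusps}
\label{sec:cusps}

To apply Thm.~\ref{thm:key}, one must compare $|S|$ with $\Phi(x)$. Lemma~\ref{lem:integral} does not suffice, because a cusp at which $x$ is highly ramified may contribute as little as $1/n$ to $\Phi(x)$. It will be shown that if there are too many such cusps, every factorization of $f$ lifts to one more variable. The lifting is done by rounding exponents, a device used by Filaseta, Ford and Konyagin \cite{FFK}. The choice of a maximal set with distinct subset sums is standard in additive combinatorics. Let $\|s\|$ denote the distance from $s$ to the nearest integer.

\begin{lemma}
\label{lem:lift}
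If $f$ is not isotrivial, at least one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $|S|\le C(\log n)\,\Phi(x)$ for every root $x$.
\item[{\rm(b)}] There are integers $\iota_i$ such that $\tilde f=\sum a_iy^{\iota_i}X^{n_i}$ is not isotrivial over the function field $\bar K(y)$, with constant field $\bar K$. Moreover, each divisor of $f$ in $K[X]$ is the value at $y=1$ of a divisor of $\tilde f$ in $K[y^{\pm1}][X]$, of the same degree in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E\subset[0,n]$ be the set of exponents that occur in some divisor of $f$ in $K[X]$. Let $D\subset\mathcal E$ be maximal among the subsets whose subset sums are distinct. Then $2^{|D|}\le n^2+1$, and by maximality each element of $\mathcal E$ is a combination of elements of $D$ with coefficients $0,\pm1$. Let $x$ be a root. Elements of $K$ have integer valuations, so \eqref{eq:coeff} gives
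\begin{equation*}
\int\sum_{m\in D}\|m\,w(x)\|\le2|D|\,\Phi(x).
\end{equation*}
If the integrand is at least $\frac14$ wherever $w(x)\notin\mathbb{Z}$, then these places have mass at most $8|D|\Phi(x)$. By Lemma~\ref{lem:integral}, $|S|\le(8|D|+2t)\,\Phi(x)$. If this happens for every root, (a) holds.

Otherwise some root has a valuation $s\notin\mathbb{Z}$ with $\|ms\|<\frac14$ for all $m\in\mathcal E$. Let $\iota(m)$ be the integer nearest to $ms$, and for a divisor $g=\sum g_mX^m$ of $f$, put $\tilde g=\sum g_my^{\iota(m)}X^m$. For $m,m'\in\mathcal E$ one has $\iota(m)+\iota(m')=\iota(m+m')$. Hence $f=gg^*$ implies $\tilde f=\tilde g\,\tilde g^*$.

If $y=0$ were not a cusp of $\tilde f$, there would be an integer $j$ with $\iota(n_i)=jn_i$ for all $i$, and so $|s-j|<1/(4n)$. But $-s$ is a slope of a Newton polygon of $f$, so its denominator is at most $n$, and $|s-j|\ge1/n$. Thus $\tilde f$ is not isotrivial.
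\end{proof}

\begin{lemma}
\label{lem:classes}
If $f$ is not isotrivial, $\gamma_K\le\gamma$, and $\lambda\ge(C(\gamma+1)\log n)^C$ for a suitable $C$, then the small roots of $f$ lie in at most $C(\gamma+1)^C$ classes.
\end{lemma}

\begin{proof}
Suppose that case (b) of Lemma~\ref{lem:lift} holds. The cusps of $\tilde f$ are $y=0,\infty$, so $\chi=0$ for $\tilde f$. By Thm.~\ref{thm:key} with $Q=1$, and Lemma~\ref{lem:degenerate}(ii), the small roots of $\tilde f$ are covered by $C$ degenerate sets. Reduce them at a place above $y=1$, where all the roots are units. Every small root of $f$ is the reduction of a small root of $\tilde f$, and reduction does not raise rank. So the small roots of $f$ are covered by $C$ degenerate sets, and Thm.~\ref{thm:zero} applies.

Suppose now that case (a) holds. By \eqref{eq:chi} and Thm.~\ref{thm:key}, the small roots lie in at most $\kappa_0:=(C(\gamma+1)\log n)^{c_2}$ classes. Since $n\ge\lambda$, the hypothesis can be taken to imply $4\kappa_0^4\le n$. The logarithm will be removed by estimating $|S|$ a second time.

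If a root $x$ has a conjugate $\zeta x$ with $1\ne\zeta\in\Bbbk$, then every $\zeta^jx$ is a root. By Vandermonde's determinant, the sum of the $u_i(x)$ with $\zeta^{n_i}=1$ vanishes. This is a nonempty proper subsum, because $n_0=0$ and the $n_i$ are coprime. Such roots are thus covered by $2^{t+1}$ degenerate sets, and lie in at most $C$ classes.

Let $\mathcal R$ be the set of the remaining small roots. The conjugates of each lie in distinct classes, so each has degree at most $\kappa_0$ over $K$. By Thm.~\ref{thm:zero}, one may assume that $\mathcal R$ has rank $t$. Let $\Phi_1$ be the least number for which $\{x\in\mathcal R:\Phi(x)\le\Phi_1\}$ has rank $t$, and choose $x_1,\dots,x_t$ of rank $t$ in this set. The elements of $\mathcal R$ with $\Phi(x)<\Phi_1$ form a degenerate set, and lie in at most $C$ classes.

Each ratio $\rho_j=x_j/x_1$ has degree $e\le\kappa_0^2$, and has height at most $2\Phi_1/n$ by \eqref{eq:triangle}. The coefficient vector of its minimal polynomial has height $e\,h(\rho_j)$, and the discriminant is a form of degree $2e-2$ in these coefficients. So the number of places that ramify in $K(\rho_j)$ is at most
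\begin{equation*}
(2e-2)\,e\,h(\rho_j)\le4\kappa_0^4\,\Phi_1/n\le\Phi_1 .
\end{equation*}
The vector $u(x_1)$ spans the kernel of the matrix $(\rho_j^{n_i})$, so its ratios lie in $K(\rho_2,\dots,\rho_t)$. Their valuations are therefore integers above all but at most $t\Phi_1$ places of $K$. Lemma~\ref{lem:integral} gives $|S|\le3t\Phi_1$. By \eqref{eq:chi}, Thm.~\ref{thm:key} applies with $Q=3t(2\gamma+1)$ to all small roots with $\Phi(x)\ge\Phi_1$.
\end{proof}

\begin{theorem}
\label{thm:main}
For each $t\ge2$ there is an effectively computable $c\ge4$ with the following property. Let $K$ have genus at most $\gamma$, let $f\in K[X]$ be a non-isotrivial fewnomial \eqref{eq:f}, and suppose that $\lambda\ge(c(\gamma+1)\log n)^c$. Put $\kappa=c(\gamma+1)^c$. Then $f=f_1f_2$, where $f_1$ is irreducible over $K$, and
\begin{itemize}
\item[{\rm(i)}] the roots of $f_2$ lie in at most $\kappa$ classes;
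\item[{\rm(ii)}] $\deg f_2\le\kappa n/\lambda\le n/4$;
\item[{\rm(iii)}] each irreducible factor of $f_2$ has the form $q(X^d)$, with $\deg q\le\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:classes} and~\ref{lem:degenerate}, the small roots lie in at most $C(\gamma+1)^C$ classes, and their number with multiplicity is at most $C(\gamma+1)^Cn/\lambda$. For large $c$ these quantities are at most $\kappa$ and $\kappa n/\lambda$, and the hypothesis gives $\lambda\ge4\kappa$. So some root is not small. Let $f_1$ be its minimal polynomial. The roots of $f_2=f/f_1$ are all small, which proves (i) and (ii).

Let $g$ be an irreducible factor. If $x$ and $\zeta x$ are both roots of $g$, with $\zeta\in\Bbbk^*$, then $g(\zeta X)=g(X)$, since $g(0)\ne0$. The $\zeta$ with this property form the group of $d$'th roots of unity, for some $d$. Hence $g=q(X^d)$, and $\deg q$ is the number of classes that contain roots of $g$.
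\end{proof}

\begin{remark}
Schinzel asked whether every trinomial over $\mathbb{Q}$ has an irreducible factor with a bounded number of terms (see \cite{Bremner}). For the exponents covered by the theorem, the analogue over function fields holds for every $t$. Either $f$ is irreducible, or it has an irreducible factor with at most $\kappa+1$ terms.
\end{remark}

\begin{example}
The order of magnitude in (ii) cannot be improved. For $a\ge1$ and $d=2a+3$, consider the non-isotrivial quadrinomial
\begin{equation*}
f=X^{da}-1+y\,X^{da+1}\bigl(X^{d(a+1)}-1\bigr)\in\mathbb{C}(y)[X].
\end{equation*}
A relation $m$ among its exponents has $d\mid m_2+m_3$. If all $|m_i|\le a$, then $m_2+m_3=0$ and $m_1a+m_3(a+1)=0$, so that $m=0$. Since $(a+1,a,-a)$ is a relation, $\lambda=a+1\sim\frac12\sqrt n$, and the theorem applies for large $a$. The factor $X^d-1$ contributes $d>n/(2\lambda)$ roots to $f_2$, all of them in one class.
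\end{example}

\section{Schwarz varieties and specializations}
\label{sec:applications}

\subsection{Curves of low genus}

Take $\Bbbk=\mathbb{C}$. The rescalings $a_i\mapsto\alpha\beta^{n_i}a_i$ form a two-dimensional subtorus of the coefficient torus $\Gm^{t+1}$. Fix a complementary subtorus $T\cong\Gm^{t-1}$.

\begin{definition}
The \emph{quotiented Schwarz variety} $\mathcal X^{(k)}_{\bn}$ is the variety of pairs $(a,g)$, where $a\in T$ and $g$ is a monic divisor of degree $k$ of $\sum a_iX^{n_i}$.
\end{definition}

It is finite over $T$, and $\mathcal X^{(k)}_{\bn}\cong\mathcal X^{(n-k)}_{\bn}$. When $t=2$ it is birational to the curve $\mathcal C_{p,q}^{(k;\mathrm{symm.})}$ of \cite[\S\,8]{Maier}, with $p=n_1$ and $q=n-n_1$. Let $Z\subset T$ be the closure of the set of $a$ for which the fewnomial has a multiple root, or has $t$ distinct roots of rank less than $t$. The general position theorem \cite[Ch.~III, \S\,1]{ACGH} states that any $t$ points of a general hyperplane section of an irreducible nondegenerate curve in $\mathbb{P}^t$ are linearly independent. Applied to the curve $x\mapsto(1:x^{n_1}:\dots:x^{n_t})$, it shows that $Z\ne T$.

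\begin{theorem}
\label{thm:schwarz}
Assume \eqref{eq:hyp}, and let $k\le n/2$.
\begin{itemize}
\item[{\rm(i)}] If $k>\kappa n/\lambda$, then $\mathcal X^{(k)}_{\bn}$ contains no curve of geometric genus at most $\gamma$.
\item[{\rm(ii)}] If $k>(t-1)\kappa$, then every such curve lies over $Z$. In particular, these curves are not Zariski dense.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K$ be the function field of such a curve. Its map to $T$ is not constant, so the associated $f\in K[X]$ is not isotrivial. The divisor $g$ has degree less than that of $f_1$, so it divides $f_2$. This proves (i). In (ii), either $g$ has a multiple root, or one class contains $t$ distinct roots of $g$. In the latter case Lemma~\ref{lem:degenerate}(ii) applies. In both cases the generic point of the curve lies over $Z$.
\end{proof}

\begin{remark}
With $\gamma=1$, part (ii) is the non-density of rational and elliptic curves that Lang's conjecture predicts for varieties of general type. A lower bound on $k$ is needed. If $k\le t$, then $k$ roots can be prescribed by linear conditions on the $a_i$, and $\mathcal X^{(k)}_{\bn}$ is unirational. For $t=2$ these are the cases $k=1,2$, which give the infinite families of uniformizations in \cite{Maier}.
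\end{remark}

\subsection{Number fields}

The exceptional set in Hilbert's irreducibility theorem is often infinite. By the usual reduction to Faltings's theorem (cf.\ \cite{Muller,Schinzel93}), Thm.~\ref{thm:main} shows that for fewnomials it becomes finite once a small cofactor is allowed. The base curve is arbitrary.

\begin{theorem}
\label{thm:hilbert}
Assume \eqref{eq:hyp} with $\gamma=1$, so that $\kappa$ depends only on $t$. Let $B$ be a geometrically irreducible curve over a number field $\mathbb F$, and let $f\in\mathbb F(B)[X]$ be a non-isotrivial fewnomial \eqref{eq:f}. Then for all but finitely many $b\in B(\mathbb F)$, the specialization $f_b$ has an irreducible factor over $\mathbb F$ of degree at least $n-\kappa n/\lambda$. If $f$ is irreducible over $\overline{\mathbb{Q}}(B)$, the same holds with $n-\kappa$ in place of $n-\kappa n/\lambda$.
\end{theorem}

\begin{proof}
Let $\delta=\kappa n/\lambda$ in the first case, and $\delta=\kappa$ in the second, so that $\delta\le n/4$. In the second case the roots of $f$ lie in distinct classes, by the proof of Thm.~\ref{thm:main}(iii) and the coprimality of the $n_i$. So in either case, $\deg f_2\le\delta$ over every finite extension of $\overline{\mathbb{Q}}(B)$ of genus at most $1$.

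Remove from $B$ its singular points and the zeros and poles of the $a_i$. Suppose that $f_b$ has no irreducible factor of degree at least $n-\delta$. Then it has a divisor over $\mathbb F$ of some degree $k$ with $\delta<k\le n/2$. Indeed, if an irreducible factor has degree greater than $\delta$, take that factor or its cofactor. Otherwise, multiply irreducible factors until the degree first exceeds $\delta$.

The monic divisors of degree $k$ of the $f_b$ are parametrized by a scheme that is finite over $B$. If infinitely many $b$ were exceptional, then for some such $k$ one of its components would have infinitely many $\mathbb F$-points. This component would be a geometrically irreducible curve dominating $B$, and would have genus at most $1$ by Faltings's theorem \cite{Faltings}. Over its function field, $f$ would have a divisor of degree $k\le n/2$. This divisor must divide $f_2$, contradicting $k>\delta$.
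\end{proof}

\end{document}
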